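# Closed formulas and explicit bases for vectorial Drinfeld modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pellarin expressed the vectorial Eisenstein series of weight one in one variable through Anderson generating functions. We extend his formula to every weight and any number of variables, with no restriction on $q$. The extension comes from an identity valid for lattices of any rank. We then construct all vectorial modular forms for every bounded representation of $\mathrm{GL}_2(\mathbb F_q[\theta])$. For finite-dimensional representations this gives a dimension formula in every weight, and shows that the module of forms is free with generators of weight at most $2q$.

## 1. Introduction

### 1.1. Pellarin's theorem

Let $A=\mathbb F_q[\theta]$, of characteristic $p$. Let $K_\infty=\mathbb F_q((1/\theta))$, with $|\theta|=q$, and let $C$ be its completed algebraic closure. Put
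$$\Omega=C\setminus K_\infty,\qquad \Gamma=\mathrm{GL}_2(A),\qquad G=\mathrm{GL}_2(\mathbb F_q).$$
Let $\tilde\pi$ be the Carlitz period. Let $g=1+\cdots$ and $h=-u+\cdots$ be Gekeler's forms of weights $q-1,q+1$ and types $0,1$ [G].

A *lattice* is any $\mathbb F_q$-subspace $\Lambda\subset C$ whose bounded subsets are finite. Its exponential is $e_\Lambda(x)=x\prod'_{\lambda}(1-x/\lambda)$, where a prime means that $0$ is omitted. For $z\in\Omega$ put $\Lambda_z=Az+A$.

Let $\mathbb T_s$ be the Tate algebra over $C$ in $t_1,\dots,t_s$. Its automorphism $\tau$ raises coefficients to the $q$-th power. For $n,s\ge1$ define
$$\mathcal E_{n,s}(z)=\sideset{}{'}\sum_{c,d\in A}\frac1{(cz+d)^{n}}\binom{c(t_1)}{d(t_1)}\otimes\cdots\otimes\binom{c(t_s)}{d(t_s)}\in\mathbb T_s^{2^s}.$$
This is a modular form of weight $n$ for the representation $\rho_s(\gamma)=\bigotimes_{i}{}^t\gamma(t_i)^{-1}$. The vector of normalized Anderson generating functions is
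$$\mathbf v(z,t)=\binom{-\boldsymbol d_2}{\boldsymbol d_1}=\Big(\sum_{j\ge0}e_A(\theta^{-j-1})t^j\Big)^{-1}\sum_{j\ge0}\binom{-e_{\Lambda_z}(\theta^{-j-1})}{e_{\Lambda_z}(z\theta^{-j-1})}t^j .$$
The main theorem of [P1] (Theorem 3 with Corollary 4; see also [P2]) is
$$\mathcal E_{1,1}=-\tilde\pi\,h\,\tau\mathbf v. \tag{1}$$

### 1.2. The best previous results

*One variable.* Pellarin and Perkins [PP2] determined the module of modular forms for $\rho_1$. Ferraro [F] generalized (1) to Drinfeld modules of any rank over any curve.

*Several variables, rank one.* Perkins [Pe] gave explicit formulas for $s\le2(q-1)$, and the generating series for all $s$ were studied in [PP1]. Pellarin conjectured identities expressing several-variable zeta values through twists of one-variable values. Le and Ngo Dac [LN] proved the weight one identity for $q>(s-1)/(q-1)$. Hu, Yau and Yu [HYY] recently determined the generating series for all $s$ and all rank one Drinfeld modules.

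*Several variables, rank two.* El-Guindy and Petrov [EP] treated symmetric powers of order at most $q$. Pellarin [P3, §10] conjectured analogues of the zeta identities for the series $\mathcal E_{n,s}$.

In the same memoir he proved finite-dimensionality results for representations "of the first kind", which include $\rho_s$. For $\rho_s$ he determined the forms of weight one and the submodule of "strongly regular" forms. He notes that outside weight one "we do not control the dimensions and we are unable to construct bases" [P3, §1.3]. For general representations he leaves finite-dimensionality open.

### 1.3. New results

For a finite tuple $k$ of integers, possibly negative, put $\langle k\rangle=\sum_i q^{k_i}$. Define
$$\mathcal K_s(m)=\{k\in\mathbb Z^s:\langle k\rangle=m\},\qquad \kappa_{n,m}(\Lambda)=\text{coefficient of }x^{n-1}\text{ in }e_\Lambda(x)^{m-1}.$$
The sets $\mathcal K_s(m)$ are finite (Lemma 6).

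**Theorem 1.** *For all $q$, all $n,s\ge1$ and all $z\in\Omega$,*
$$\mathcal E_{n,s}(z)=-\sum_{m=1}^n\kappa_{n,m}(\Lambda_z)\,(\tilde\pi h(z))^m\sum_{k\in\mathcal K_s(m)}\ \bigotimes_{i=1}^s\tau^{k_i+1}\mathbf v(z,t_i).$$

The case $n=s=1$ is (1). For $n=1$ and $s\equiv1\pmod{q-1}$ the theorem reads
$$\mathcal E_{1,s}=\sum_{q^{k_1}+\dots+q^{k_s}=1}\tau^{k_1}\mathcal E_{1,1}(t_1)\otimes\cdots\otimes\tau^{k_s}\mathcal E_{1,1}(t_s).$$
This is the modular analogue of the identity of Le and Ngo Dac, and it holds for every $q$.

Theorem 1 comes from a universal identity. For an $\mathbb F_q$-space $W$, let $C\hat\otimes W$ be the completion of $C\otimes_{\mathbb F_q}W$ in which a basis of $W$ is orthonormal. Let $\tau$ act on the factor $C$. Put
$$Z_\Lambda(n,s)=-\sideset{}{'}\sum_{\lambda\in\Lambda}\lambda^{-n}\otimes\lambda^{\otimes s}\in C\hat\otimes\Lambda^{\otimes s},\qquad \zeta_\Lambda=Z_\Lambda(1,1).$$

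**Theorem 2.** *For every lattice $\Lambda$ and all $n,s\ge1$,*
$$Z_\Lambda(n,s)=\sum_{m=1}^n\kappa_{n,m}(\Lambda)\sum_{k\in\mathcal K_s(m)}\tau^{k_1}\zeta_\Lambda\otimes\cdots\otimes\tau^{k_s}\zeta_\Lambda .$$
*Here $C$ may be any complete algebraically closed non-archimedean field containing $\mathbb F_q$.*

For period lattices of rank one, this is in substance the coefficient formula of [HYY], which is written in a shtuka basis and uses index sets of the same kind. We claim no novelty in that case. The new case is that of arbitrary lattices, in particular those of rank at least two, which Theorem 1 requires.

We next pass from Eisenstein series to all modular forms. Let $B$ be a Banach space over $C$, and let $\rho$ be an action of $\Gamma$ on $B$ by linear isometries. Put $|z|_\Im=\inf_{a\in K_\infty}|z-a|$. A map $f:\Omega\to B$ is *holomorphic* if, on each affinoid
$$U(\varepsilon,R)=\{z:|z|\le R,\ |z|_\Im\ge\varepsilon\},$$
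it is a uniform limit of elements of $C(z)\otimes B$ without poles there. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ put $(f|_w\gamma)(z)=(cz+d)^{-w}f(\gamma z)$.

As in [P3], $M_w(\rho)$ consists of the holomorphic $f$ that satisfy $f|_w\gamma=\rho(\gamma)f$ for all $\gamma\in\Gamma$ and are bounded for large $|z|_\Im$. The subspace $S_w(\rho)$ of cusp forms consists of those that tend to $0$ as $|z|_\Im\to\infty$.

Let $\mathcal R_w$ be the $\mathbb F_q$-span of the functions $(z-\alpha)^{-j}$ with $\alpha\in\mathbb F_q$ and $1\le j\le w-1$. Let $\Gamma_\infty\subset\Gamma$ be the upper triangular subgroup. Put
$$\mathcal R_w(\rho)=\{\varphi\in\mathcal R_w\otimes_{\mathbb F_q}B:\ \varphi|_w\gamma=\rho(\gamma)\varphi\ \text{ for all }\gamma\in G\},$$
$$B_w=\{\xi\in B:\ \rho(\gamma)\xi=d^{-w}\xi\ \text{ for all }\gamma\in\Gamma_\infty\}.$$

**Theorem 3.** *We have $M_w(\rho)=0$ for $w<0$, and $M_0(\rho)=B^\Gamma$. For $w\ge1$ the map*
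$$(\varphi,\xi)\longmapsto\sum_{\gamma\in G\backslash\Gamma}\rho(\gamma)^{-1}(\varphi|_w\gamma)+\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\frac{\rho(\gamma)^{-1}\xi}{(cz+d)^{w}}$$
*is an isomorphism $\mathcal R_w(\rho)\oplus B_w\to M_w(\rho)$. It maps $\mathcal R_w(\rho)$ onto $S_w(\rho)$.*

So a basis of cusp forms is obtained by linear algebra for the finite group $G$.

Now let $\mathbb K\supset C$ be a complete valued field, and let $\rho:\Gamma\to\mathrm{GL}_N(\mathbb K)$ have bounded image. Then $\rho$ is isometric for the equivalent norm $\sup_\gamma\|\rho(\gamma)\xi\|$. With the Gauss norm, this covers every representation over $\mathbb F_q(t_1,\dots,t_s)$.

Let $T\subset G$ be the diagonal torus and $T'\cong\mathbb F_{q^2}^\times$ a non-split torus. Let $a(i,j)$ be the multiplicity of the character $\mathrm{diag}(\alpha,\beta)\mapsto\alpha^{-i}\beta^{-j}$ in $\rho|_T$. Let $b(i,j)$ be the multiplicity of $\alpha\mapsto\alpha^{-i-qj}$ in $\rho|_{T'}$.

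**Theorem 4.** *For $w\ge1$,*
$$\dim_{\mathbb K}S_w(\rho)=\frac12\sum_{i=1}^{w-1}\big(a(i,w-i)-b(i,w-i)\big).$$
*The $\mathbb K[g,h]$-modules $\bigoplus_{w,m}M_w(\rho\det^{-m})$ and $\bigoplus_{w,m}S_w(\rho\det^{-m})$, where $m\in\mathbb Z/(q-1)$, are free of rank $N$. They have homogeneous bases in weights at most $2q$.*

For $\rho_s$ we obtain the dimensions and bases asked for in [P3], already over the Tate algebra.

**Corollary 5.** *Let $s,w\ge1$, $m\in\mathbb Z$, $B=\mathbb T_s^{2^s}$ and $\rho=\rho_s\det^{-m}$. Then $M_w(\rho)=0$ unless $\nu=(w-s-2m)/(q-1)$ is an integer. If it is, then $S_w(\rho)$ is free over $\mathbb T_s$ of rank*
$$\frac12\sum_{l=0}^s\binom sl\Big(\#\{0<i<w: i\equiv l+m \bmod (q-1)\}-\#\{0<i<w: i\equiv l+m-\nu \bmod (q+1)\}\Big).$$
*In that case $M_w(\rho)=S_w(\rho)\oplus\mathbb T_s\mathcal E_{w,s}$ if $(q-1)\mid m$, and $M_w(\rho)=S_w(\rho)$ otherwise.*

**Sources of the methods.** Interpolation on finite subspaces is used in [Pe] and [HYY]. Relation (4) below underlies the duality of [Po]. Lemma 6(c) is Olson's group ring argument [O]. Section 4 adapts the residue method that Teitelbaum [T] used for scalar cusp forms. The freeness in Theorem 4 is an analogue of the theorem of Marks and Mason [MM] for $\mathrm{SL}_2(\mathbb Z)$.

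## 2. Proof of Theorem 2

**Lemma 6.**

(a) *For each real $m$, the set $\mathcal K_s(m)$ is finite.*

(b) *If $k$ has at most $s$ entries and $\langle k\rangle<1$, then $\langle k\rangle\le1-q^{-s}$.*

(c) *For a finite set $I$ and $k\in\mathbb Z^I$, put*
$$\epsilon(k)=\sum_{J\subset I,\ \langle k|_J\rangle\in\mathbb Z}(-1)^{|I\setminus J|}\in\mathbb F_p,$$
*where $J=\emptyset$ is included. If $\langle k\rangle\ge1$, then $\epsilon(k)=0$.*

*Proof.* (a) We may assume $m>0$. The largest $q^{k_i}$ lies in $[m/s,m]$, so it has finitely many possible values. Remove it and use induction on $s$.

(b) Carrying shows that $\langle k\rangle$ has at most $s$ non-zero digits in base $q$. The $j$-th of them contributes at most $(q-1)q^{-j}$.

(c) Choose $L\ge0$ with $L+k_i\ge0$ for all $i$. In $\mathbb F_p[Y]$,
$$\prod_{i\in I}\big(Y^{q^{L+k_i}}-1\big)=(Y-1)^{q^L\langle k\rangle}.$$
This is a multiple of $(Y-1)^{q^L}=Y^{q^L}-1$. Hence the coefficients of the powers $Y^j$ with $q^L\mid j$ have sum zero. Expanding the left side shows that this sum is $\epsilon(k)$. ∎

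**Step 1: reduction to a finite lattice.** Let $\ell_1,\dots,\ell_s:\Lambda\to\mathbb F_q$ be linear forms, and put $\eta_i=-\sum'_\lambda\ell_i(\lambda)/\lambda$. Comparing coordinates in a basis of $\Lambda$, we see that it suffices to prove
$$-\sideset{}{'}\sum_{\lambda\in\Lambda}\frac{\ell_1(\lambda)\cdots\ell_s(\lambda)}{\lambda^n}=\sum_{m=1}^n\kappa_{n,m}(\Lambda)\sum_{k\in\mathcal K_s(m)}\prod_{i=1}^s\eta_i^{q^{k_i}}. \tag{2}$$

Replace $\Lambda$ by its finite subspaces $\{\lambda:|\lambda|\le R\}$ and let $R\to\infty$. The left side, the $\eta_i$ and the $\kappa_{n,m}$ converge to their values for $\Lambda$. By Lemma 6(a), the right side is a continuous function of the $\eta_i$ and the $\kappa_{n,m}$. So we may assume that $\Lambda$ is finite. The case $\Lambda=0$ is trivial, so let $D=\#\Lambda>1$.

**Step 2: interpolation.** Write $e=e_\Lambda$. This polynomial has degree $D$ and derivative $1$. The unique polynomial of degree less than $D$ that interpolates a function $\phi:\Lambda\to C$ is therefore
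$$e(x)\sum_{\lambda\in\Lambda}\frac{\phi(\lambda)}{x-\lambda}. \tag{3}$$

Let $P_i$ interpolate $\ell_i$. The $\mathbb F_q$-linear polynomials of degree less than $D$ inject into $\mathrm{Hom}_{\mathbb F_q}(\Lambda,C)$, and the two spaces have the same dimension over $C$. Thus $P_i$ is $\mathbb F_q$-linear, and $\deg P_i\le D/q$. By (3), $P_i'(0)=\eta_i$.

The polynomial $P_i-P_i^q$ vanishes on $\Lambda$ and has degree at most $D$. Comparing coefficients of $x$ gives
$$P_i-P_i^q=\eta_i\,e=:y_i. \tag{4}$$

**Step 3: interpolating the product.** We work in the perfect ring $C[x^{1/p^\infty}]$, with its natural degree. For $J\subset\{1,\dots,s\}$ put
$$H_J=\sum_{k\in\mathbb Z_{<0}^J,\ \langle k\rangle\in\mathbb Z}\ \prod_{i\in J}y_i^{q^{k_i}},$$
so that $H_\emptyset=1$. The sum is finite by Lemma 6(a), because $\langle k\rangle\le s/q$. Each term is a constant times $e^{\langle k\rangle}$. So $H_J\in C[x]$, and $e$ divides $H_J$ when $J\neq\emptyset$. Hence the polynomial
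$$F=\sum_J H_J\prod_{i\notin J}P_i \tag{5}$$
agrees with $\ell_1\cdots\ell_s$ on $\Lambda$.

We claim that $\deg F<D$. Choose $L$ so large that every $k_i$ occurring in any $H_J$ is at least $-L$, and that $sq^{-L-1}<q^{-s}$. Telescoping (4) gives
$$P_i=P_i^{q^{-L}}-\sum_{j=-L}^{-1}y_i^{q^j}.$$
Substitute this in (5), and collect terms according to the set $I$ of indices that contribute a power of $y_i$. We get
$$F=\sum_{I\subset\{1,\dots,s\}}\ \prod_{i\notin I}P_i^{q^{-L}}\sum_{k\in\{-L,\dots,-1\}^I}\epsilon(k)\prod_{i\in I}y_i^{q^{k_i}}.$$
By Lemma 6(c), only tuples with $\langle k\rangle<1$ contribute. By Lemma 6(b), each such term has degree at most $D(sq^{-L-1}+1-q^{-s})<D$. This proves the claim.

**Step 4: expansion at $0$.** By Step 3, $F$ is the polynomial (3) for $\phi=\ell_1\cdots\ell_s$. In $C[[x]]$, relation (4) gives $P_i=\sum_{j\ge0}y_i^{q^j}$. Insert this in (5). Each $k\in\mathbb Z^s$ with $\langle k\rangle\in\mathbb Z$ then occurs exactly once, namely for $J=\{i:k_i<0\}$. Dividing by $e$, we obtain
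$$\sideset{}{'}\sum_{\lambda\in\Lambda}\frac{\ell_1(\lambda)\cdots\ell_s(\lambda)}{x-\lambda}=\sum_{m\ge1}e(x)^{m-1}\sum_{k\in\mathcal K_s(m)}\prod_{i=1}^s\eta_i^{q^{k_i}}.$$
Comparing coefficients of $x^{n-1}$ gives (2). ∎

## 3. Proof of Theorem 1, and arbitrary rank

The map $cz+d\mapsto\binom{c(t)}{d(t)}$ is an $\mathbb F_q$-linear isomorphism $\Lambda_z\to\mathbb F_q[t]^2$. It identifies $C\hat\otimes\Lambda_z^{\otimes s}$ with $\mathbb T_s^{2^s}$, compatibly with $\tau$, and sends $Z_{\Lambda_z}(n,s)$ to $-\mathcal E_{n,s}(z)$.

By (1), it sends $\tau^j\zeta_{\Lambda_z}$ to $(\tilde\pi h)^{q^j}\tau^{j+1}\mathbf v$ for each $j\in\mathbb Z$. For $k\in\mathcal K_s(m)$, the scalar factors have product $(\tilde\pi h)^m$. Theorem 2 now gives Theorem 1. ∎

**Example.** Negative twists are taken pointwise in $z$ and need not be holomorphic, but the inseparable terms cancel in the sum. Take $q=2$, $n=1$, $s=3$. Then $\mathcal K_3(1)$ consists of the permutations of $(-1,-2,-2)$. The difference equation for $\boldsymbol d_1,\boldsymbol d_2$ in [P1] gives $\tau^{-1}\mathbf v=g^{1/2}\mathbf v+h^{1/2}\mathbf w$, where $\mathbf w=(t-\theta)\tau\mathbf v$. Therefore
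$$\mathcal E_{1,3}=\tilde\pi gh\,\mathbf v\otimes\mathbf v\otimes\mathbf v+\tilde\pi h^2(\mathbf v\otimes\mathbf w\otimes\mathbf w+\mathbf w\otimes\mathbf v\otimes\mathbf w+\mathbf w\otimes\mathbf w\otimes\mathbf v).$$

**Arbitrary rank and curve.** Let $X/\mathbb F_q$ be a smooth projective geometrically irreducible curve, and let $A'$ be its ring of functions regular outside a closed point. Let $\Lambda$ be the period lattice of a Drinfeld $A'$-module of any rank. Let $\omega\in C\hat\otimes\mathrm{Hom}_{A'}(\Lambda,\Omega^1_{A'})$ be its universal Anderson eigenvector.

Ferraro [F] proved that the natural pairing $\varpi_j=\zeta_\Lambda\cdot\tau^j\omega$ is a rational differential on $X_C$ for every $j\in\mathbb Z$. Since $\tau^k\zeta_\Lambda\cdot\tau^j\omega=\tau^k\varpi_{j-k}$, Theorem 2 gives
$$Z_\Lambda(n,s)\cdot\bigotimes_{i=1}^s\tau^{j_i}\omega=\sum_{m=1}^n\kappa_{n,m}(\Lambda)\sum_{k\in\mathcal K_s(m)}\tau^{k_1}\varpi_{j_1-k_1}\boxtimes\cdots\boxtimes\tau^{k_s}\varpi_{j_s-k_s}.$$
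So the left side is a rational form on $X_C^s$. This extends Ferraro's theorem to all $n$ and $s$.

## 4. Proof of Theorem 3

### 4.1. Standard facts

We use the following facts about $\Omega$; see [FvdP], [T] and [S1, II.1.6]. The analytic statements hold for $B$-valued functions because they hold for rational functions and pass to uniform limits.

**(F1) The action of $\Gamma$.** We have $|\gamma z|_\Im=|z|_\Im/|cz+d|^2$, and every $\Gamma$-orbit meets $\{|z|_\Im\ge1\}$. Each point of the latter set has an $A$-translate with $|z|=|z|_\Im$.

For non-zero $(c,d)\in A^2$ we have $|cz+d|\ge|z|_\Im$ if $c\ne0$, and $|cz+d|\ge1$ if $c=0$. On a fixed $U(\varepsilon,R)$, $|cz+d|$ is at least a positive constant times $\max(|c|,|d|)$.

**(F2) Mittag-Leffler decomposition.** Take $\varepsilon<R$ in $q^{1/2+\mathbb Z}$. Then $U(\varepsilon,R)$ is the disc $|z|\le R$ minus finitely many discs $|z-a|<\varepsilon$. Their centres $a\in K_\infty$ are at mutual distance greater than $\varepsilon$. We have $|z|_\Im=\varepsilon$ on each circle $|z-a|=\varepsilon$, and $|z|_\Im=R$ on the circle $|z|=R$.

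A holomorphic $f$ decomposes on $U(\varepsilon,R)$ as
$$f=f_\infty+\sum_a f_a .$$
Here $f_a$ is the negative part of the Laurent expansion of $f$ on $|z-a|=\varepsilon$, and $f_\infty$ is the non-negative part of its expansion on $|z|=R$.

Put $\mu(r)=\sup_{|z|_\Im=r}\|f(z)\|$. For $z,z'\in U(\varepsilon,R)$, Cauchy's inequalities give $\|f_\infty(z)\|\le\mu(R)$ and
$$\|f(z)-f(z')\|\le\max\Big(\frac{\mu(\varepsilon)\,\varepsilon}{\min(|z|_\Im,|z'|_\Im)},\ \frac{\mu(R)\max(|z|,|z'|)}{R}\Big). \tag{6}$$

**(F3) Residues.** The edges of the Bruhat–Tits tree correspond to the annuli
$$E(a,n)=\{q^n<|z-a|<q^{n+1}\},\qquad a\in K_\infty,\ n\in\mathbb Z.$$
The edges at the standard vertex $v_n$ are $E(0,n)$ and the $E(\alpha\theta^n,n-1)$ with $\alpha\in\mathbb F_q$. The group $G$ fixes $v_0$. Every edge is $\Gamma$-equivalent to some $E(0,n)$ with $n\ge0$.

The residue of a holomorphic differential on an oriented annulus is preserved by homographies. The residues on the edges leaving a vertex have sum zero.

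### 4.2. Growth

**Lemma 7.** *Let $f\in M_w(\rho)$.*

(a) *The limit $f(\infty)=\lim_{|z|_\Im\to\infty}f(z)$ exists, and $\|f(z)-f(\infty)\|=O(|z|_\Im^{-1})$ on $|z|_\Im\ge1$.*

(b) *If $w\le0$, then $f$ is constant.*

(c) *If $w\ge1$ and $f\in S_w(\rho)$, then $\|f(z)\|=O(|z|_\Im^{1/2-w})$ on $|z|_\Im\le1$.*

*Proof.* The function $\|f\|$ is $A$-periodic, bounded on affinoids, and bounded for large $|z|_\Im$. By (F1) it is bounded on $|z|_\Im\ge1$. Taking $\varepsilon=q^{1/2}$ and letting $R\to\infty$ in (6) gives (a).

Now let $|z|_\Im\le1$. Choose $\gamma$ with $|\gamma z|_\Im\ge1$, and put $J=|cz+d|$. By (F1) we have $|z|_\Im\le J\le1$. Since $\rho$ is isometric,
$$\|f(z)\|=J^{-w}\|f(\gamma z)\|.$$
If $w\le0$, this shows that $f$ is bounded on $\Omega$. Letting $\varepsilon\to0$ and $R\to\infty$ in (6) gives (b).

In case (c), part (a) gives $\|f(\gamma z)\|=O(|\gamma z|_\Im^{-1/2})=O(J|z|_\Im^{-1/2})$. Since $J^{1-w}\le|z|_\Im^{1-w}$, the bound follows. ∎

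A constant $\xi$ is modular exactly when $(cz+d)^{-w}\xi=\rho(\gamma)\xi$ for all $z$ and $\gamma$. So Lemma 7(b) proves Theorem 3 for $w\le0$. From now on $w\ge1$.

### 4.3. The Eisenstein part

Let $f\in M_w(\rho)$. Taking the limit in the transformation law for $\gamma\in\Gamma_\infty$ shows that $f(\infty)\in B_w$.

Conversely, let $\xi\in B_w$. The term $(cz+d)^{-w}\rho(\gamma)^{-1}\xi$ depends only on the coset $\Gamma_\infty\gamma$. These cosets correspond to coprime pairs $(c,d)$ modulo $\mathbb F_q^\times$. By (F1), the sum over them converges uniformly on affinoids and tends to $\xi$ as $|z|_\Im\to\infty$. Reindexing shows that the sum is modular.

Hence these series give a splitting $M_w(\rho)=S_w(\rho)\oplus B_w$. It remains to describe $S_w(\rho)$.

### 4.4. Uniqueness of cusp forms

Call a holomorphic $f$ *null on an edge* if $Q(z)f(z)\,dz$ has residue zero there for every $Q\in C[z]$ of degree at most $w-2$. On $E(a,n)$, this says that the coefficients of $(z-a)^{-j}$ vanish for $1\le j\le w-1$. For $w=1$ there is no condition. We have
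$$\gamma^*(Qf\,dz)=\det(\gamma)\,(cz+d)^{w-2}Q(\gamma z)\,(f|_w\gamma)\,dz .$$
So $f$ is null on $\gamma E$ if and only if $f|_w\gamma$ is null on $E$.

**Lemma 8.** *If $f\in S_w(\rho)$ is null on $E(0,-1)$, then $f=0$.*

*Proof.* The set of edges on which $f$ is null is $\Gamma$-stable. Suppose that it contains $E(0,n-1)$, with $n\ge0$. Then it contains the translates $E(\alpha\theta^n,n-1)$. By the residue theorem at $v_n$, it contains $E(0,n)$. By induction and (F3), $f$ is null on every edge.

Fix $z\in\Omega$, and apply (F2) with $\varepsilon$ small and $R$ large. Each circle $|x-a|=\varepsilon$ lies in the annulus of an edge. So $f_a$ involves only the powers $(z-a)^{-j}$ with $j\ge w$. Therefore
$$\|f(z)\|\le\max\big(\mu(\varepsilon)\,(\varepsilon/|z|_\Im)^{w},\ \mu(R)\big).$$
By Lemma 7(c), the first term is $O(\varepsilon^{1/2})$ as $\varepsilon\to0$. The second tends to $0$ as $R\to\infty$, because $f$ is cuspidal. Thus $f(z)=0$. ∎

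For a holomorphic $f$, let $b_{\alpha,j}$ be the coefficient of $(z-\alpha)^{-j}$ in its expansion on $E(\alpha,-1)$. Put
$$\Pi f=\sum_{\alpha\in\mathbb F_q}\sum_{j=1}^{w-1}\frac{b_{\alpha,j}}{(z-\alpha)^{j}}\in\mathcal R_w\otimes B .$$
Then $\Pi f$ is the unique element of $\mathcal R_w\otimes B$ such that $f-\Pi f$ is null on all $q+1$ edges at $v_0$. Indeed, nullity on the edges $E(\alpha,-1)$ is equivalent to the displayed formula. Nullity on the remaining edge follows from the residue theorem.

Put $\delta=z^q-z$. By partial fractions,
$$\mathcal R_w=\{Q/\delta^{w-1}:\ Q\in\mathbb F_q[z],\ \deg Q\le q(w-1)-1\}.$$
For $\gamma\in G$ we have $\delta(\gamma z)=\det(\gamma)(cz+d)^{-q-1}\delta(z)$. Hence
$$(Q/\delta^{w-1})|_w\gamma=\det(\gamma)^{1-w}\,(cz+d)^{q(w-1)-1}Q(\gamma z)/\delta^{w-1}. \tag{7}$$

Thus $G$ preserves $\mathcal R_w$. It also fixes $v_0$, so the characterization of $\Pi$ gives $\Pi(f|_w\gamma)=(\Pi f)|_w\gamma$ for $\gamma\in G$. Clearly $\Pi$ commutes with each $\rho(\gamma)$. We obtain a map
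$$\Pi:S_w(\rho)\to\mathcal R_w(\rho),$$
which is injective by Lemma 8.

### 4.5. Existence of cusp forms

For $\varphi\in\mathcal R_w(\rho)$, put
$$\mathcal P\varphi=\sum_{\gamma\in G\backslash\Gamma}\rho(\gamma)^{-1}(\varphi|_w\gamma).$$
Each term depends only on the coset $G\gamma$. For $\alpha\in\mathbb F_q$ and $1\le j\le w-1$,
$$(z-\alpha)^{-j}|_w\gamma=\frac1{(a'z+b')^{j}(cz+d)^{w-j}},\qquad (a',b')=(a-\alpha c,\ b-\alpha d). \tag{8}$$

Both exponents in the denominator are positive. On a fixed affinoid, both linear factors are bounded away from $0$ by (F1). The larger one is at least a positive constant times $\max(|a|,|b|,|c|,|d|)$. So the terms of $\mathcal P\varphi$ tend to $0$ uniformly on affinoids, and $\mathcal P\varphi$ is holomorphic. Reindexing shows that it is modular.

If $|z|_\Im\ge1$, both linear factors have absolute value at least $1$. One of them has absolute value at least $|z|_\Im$, because $(a',c)\ne(0,0)$. Hence $\mathcal P\varphi\in S_w(\rho)$.

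We claim that $\Pi$ annihilates (8) when $\gamma\notin G$. Multiply (8) by $Q(z)\,dz$, with $\deg Q\le w-2$. The poles of the resulting differential on $\mathbb P^1$ are among the two points $[-b':a']$ and $[-d:c]$. Since $\gamma\notin G$,
$$|a'd-b'c|=1<\max(|a'|,|b'|)\cdot\max(|c|,|d|).$$
So these two points have the same reduction in $\mathbb P^1(\mathbb F_q)$.

For $\beta\in\mathbb F_q$, the residue on $E(\beta,-1)$ is the sum of the residues at the poles that reduce to $\beta$. This sum involves either all the poles or none of them, so it is zero. The claim follows.

The map $\Pi$ is continuous for uniform convergence on affinoids. Hence $\Pi\mathcal P\varphi=\Pi\varphi=\varphi$. Since $\Pi$ is injective on $S_w(\rho)$, the maps $\Pi$ and $\mathcal P$ are mutually inverse. This proves Theorem 3. ∎

## 5. Proofs of Theorem 4 and Corollary 5

### 5.1. Dimensions

The translations by $\mathbb F_q$ form a Sylow $p$-subgroup of $G$. They permute the basis $(z-\alpha)^{-j}$ of $\mathcal R_w$ freely. So $\mathcal R_w$ is a projective $G$-module. Then so is $\mathcal R_w\otimes\mathbb K^N$, with the action $\varphi\mapsto\rho(\gamma)^{-1}(\varphi|_w\gamma)$. Its space of invariants is $\mathcal R_w(\rho)$.

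For a projective module, the dimension of the invariants is $|G|^{-1}$ times the sum of its Brauer character over the $p$-regular elements [S2, §18.1]. Let $\chi_w$ and $\chi_\rho$ be the Brauer characters of $\mathcal R_w$ and $\rho|_G$. By Theorem 3,
$$\dim S_w(\rho)=\frac1{|G|}\sum_{\gamma\ p\text{-regular}}\chi_w(\gamma)\overline{\chi_\rho(\gamma)}. \tag{9}$$

Let $\alpha,\beta$ be the complex lifts of the eigenvalues of $\gamma$. By (7),
$$\chi_w(\gamma)=(\alpha\beta)^{1-w}\sum_{\substack{i,j\ge0\\ i+j=q(w-1)-1}}\alpha^i\beta^j=\mathrm{st}(\gamma)\sum_{i=1}^{w-1}\alpha^{-i}\beta^{-(w-i)}. \tag{10}$$
Here $\mathrm{st}(\gamma)$ is $q$, $1$ or $-1$ according as $\gamma$ is central, non-central split, or non-split. In the central case the second equality follows from $\alpha^q=\alpha$. In the other cases, sum the geometric series and use $(\alpha^q,\beta^q)=(\alpha,\beta)$ or $(\beta,\alpha)$.

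Each non-central $p$-regular class meets exactly one of $T,T'$. It does so in two elements, whose centralizer is that torus. For central elements we use
$$\frac q{|G|}=\frac1{2|T|}-\frac1{2|T'|}.$$
Write $\sigma_w(\gamma)$ for the last sum in (10). Then (9) becomes
$$\dim S_w(\rho)=\frac1{2|T|}\sum_{\gamma\in T}\sigma_w(\gamma)\overline{\chi_\rho(\gamma)}-\frac1{2|T'|}\sum_{\gamma\in T'}\sigma_w(\gamma)\overline{\chi_\rho(\gamma)} .$$
Orthogonality of characters on $T$ and $T'$ gives the formula of Theorem 4.

### 5.2. Freeness

Let $\mathcal M$ be either of the two graded modules in Theorem 4. Recall that $h$ has no zero on $\Omega$ and that $g(\infty)=1$.

Multiplication by $h$ is injective on $\mathcal M$. Suppose that $gf=hf_1$ with $f,f_1\in\mathcal M$ homogeneous. Then $f/h$ is holomorphic on $\Omega$ and equals $f_1/g$ for large $|z|_\Im$. So $f/h\in\mathcal M$. Thus $h,g$ is a regular sequence on $\mathcal M$, and the Koszul complex gives $\mathrm{Tor}_1^{\mathbb K[g,h]}(\mathbb K,\mathcal M)=0$.

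Since the weights are bounded below, the graded Nakayama lemma shows that $\mathcal M$ is free, with a homogeneous basis. The weights of this basis have generating series
$$(1-X^{q-1})(1-X^{q+1})\,H(X), \tag{11}$$
where $H$ is the Hilbert series of $\mathcal M$ for the weight grading. We must show that (11) is a polynomial of degree at most $2q$ with value $N$ at $X=1$.

For cusp forms, sum (9) over the twists $\rho\det^{-m}$ and over $w$. Only elements of determinant $1$ survive, and (10) gives
$$H(X)=\frac{q-1}{|G|}\sum_{\substack{\gamma\ p\text{-regular}\\ \det\gamma=1}}\frac{\mathrm{st}(\gamma)\,\overline{\chi_\rho(\gamma)}\,X^2}{(1-\alpha X)(1-\alpha^{-1}X)}.$$
In each term $\alpha^{q-1}=1$ or $\alpha^{q+1}=1$, and both hold if $\alpha=\alpha^{-1}$. So each denominator divides $(1-X^{q-1})(1-X^{q+1})$, and (11) is a polynomial of degree at most $2q$. Only $\gamma=1$ contributes at $X=1$, where the value is
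$$\frac{(q-1)\,q\,N\,(q^2-1)}{|G|}=N .$$

For all modular forms, note that $B_w$ depends only on $w$ modulo $q-1$. By Theorem 3, the Hilbert series therefore increases by $Q(X)/(1-X^{q-1})$, for a polynomial $Q$ of degree at most $q-1$. This adds $Q(X)(1-X^{q+1})$ to (11). The added polynomial has degree at most $2q$ and vanishes at $X=1$. This proves Theorem 4. ∎

### 5.3. Proof of Corollary 5

The transformation law for scalar matrices shows that non-zero forms require $w\equiv s+2m\pmod{q-1}$. Assume this congruence.

The restriction $\rho|_G$ is defined over $\mathbb F_q$. So $\mathcal R_w(\rho)$ is obtained by extension of scalars from the solution space of a linear system over $\mathbb F_q$. The map $\mathcal P$ is $\mathbb T_s$-linear. Hence $S_w(\rho)$ is free over $\mathbb T_s$. Its rank is the dimension given by Theorem 4 over the completed fraction field of $\mathbb T_s$.

If $\gamma\in G$ has eigenvalues $\alpha,\beta$, then $\rho(\gamma)$ has eigenvalues $\alpha^{-l-m}\beta^{-(s-l)-m}$, with multiplicities $\binom sl$. On $T$, the $l$-th character equals $\alpha^{-i}\beta^{-(w-i)}$ exactly when $i\equiv l+m\pmod{q-1}$. On $T'$, put $i'=i-l-m$. The condition becomes
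$$i'+q\big((q-1)\nu-i'\big)\equiv0\pmod{q^2-1},$$
which is equivalent to $i'\equiv-\nu\pmod{q+1}$. This gives the stated rank.

It remains to compute $B_w$. Identify $B$ with $\mathbb T_s[x_1,\dots,x_s]/(x_1^2,\dots,x_s^2)$ by sending $\binom10,\binom01$ in the $i$-th factor to $1,x_i$. Translation by $\theta^n$ acts as multiplication by $\prod_i(1-t_i^nx_i)$. Write $t_J=\prod_{i\in J}t_i$ and $x_J=\prod_{i\in J}x_i$. A vector $\xi$ fixed by all translations satisfies
$$\sum_{J\ne\emptyset}(-1)^{|J|}\,t_J^{\,n}\,x_J\,\xi=0\qquad(n\ge0).$$
The $t_J$ are distinct, so Vandermonde's determinant gives $x_J\xi=0$ for all $J\neq\emptyset$. Thus the fixed vectors are exactly the multiples of $\xi_0=x_1\cdots x_s$.

The matrix $\mathrm{diag}(a,d)$ acts on $\xi_0$ by $d^{-s}(ad)^{-m}$. So $B_w=\mathbb T_s\xi_0$ if $(q-1)\mid m$, and $B_w=0$ otherwise. In the first case,
$$\mathcal E_{w,s}(\infty)=-\Big(\sum_{d\text{ monic}}\frac{d(t_1)\cdots d(t_s)}{d^{w}}\Big)\xi_0 .$$
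The sum differs from $1$ by an element of norm less than $1$, so it is a unit of $\mathbb T_s$. Hence $\mathcal E_{w,s}$ generates a complement of $S_w(\rho)$ in $M_w(\rho)$. ∎

For example, when $q=2$ the module $S_2(\rho_s)$ has rank $(2^s-(-1)^s)/3$.
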